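\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Classification of Cohen--Macaulay phylogenetic varieties for trivalent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group-based model, toric variety, normal, Cohen--Macaulay, Gorenstein}

\begin{abstract}
Dinu and Vodi\v{c}ka showed that the phylogenetic variety $X_{G,T}$ of a trivalent tree $T$ and a nontrivial finite abelian group $G$ is projectively normal exactly when $G\in\{\ZZ_2,\ZZ_3,\ZZ_2\times\ZZ_2,\ZZ_4,\ZZ_5,\ZZ_7\}$. We prove that for every other group, and every tree other than a path, $X_{G,T}$ is not normal, is not Cohen--Macaulay, and is not even the support of a Cohen--Macaulay scheme. This classifies the normal and the Cohen--Macaulay varieties of trivalent trees. We also classify the Gorenstein varieties, for all trees.
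\end{abstract}

\maketitle

\section{Introduction}

In phylogenetics, the descent of a family of species is recorded by a tree, and mutations are modelled by a Markov process along its edges \cite{fels}. The Zariski closure of the set of distributions which the process induces at the leaves is a \textit{phylogenetic variety} \cite{erss}. If the states form a finite abelian group $G$ and the transition matrices are $G$-invariant, a Fourier transform shows that this variety is toric \cite{evans,ss}. We write $X_{G,T}$ for the variety of a tree $T$, and $P_{G,T}$ for its polytope.

Much of toric geometry applies directly once the variety is projectively normal. When it is not, one hopes for a weaker substitute. The variety may still be normal, so that it is given by a fan and only its embedding is at fault. It may also be Cohen--Macaulay without being normal, which is enough for duality theory. We ask which group-based models have these properties.

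Throughout, $G$ is nontrivial, and a tree has at least one inner vertex, or \textit{node}. We assume that all nodes have degree at least $3$, since suppressing a vertex of degree $2$ does not change the variety. A tree is \textit{trivalent} if all its nodes have degree $3$. The \textit{$n$-claw tree} has one node and $n$ leaves, and the $3$-claw tree is the \textit{tripod}.

Projective normality for trivalent trees was proved for $\ZZ_2$ by Buczy\'nska and Wi\'sniewski \cite{bw}, and for the groups of order at most $4$ by Micha{\l}ek \cite{mateusz}. For $\ZZ_2$, $\ZZ_2\times\ZZ_2$ and $\ZZ_3$ it holds on every tree \cite{martinko,RM}. The first non-normal polytopes were found by computer by Donten-Bury and Micha{\l}ek \cite{dbm}. Dinu and Vodi\v{c}ka then excluded the groups of even order at least $6$ in \cite{RM}. In \cite{DV}, the work closest to ours, they proved that the variety of a trivalent tree is projectively normal precisely for the groups in
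\[
\mathcal G=\{\ZZ_2,\ \ZZ_3,\ \ZZ_2\times\ZZ_2,\ \ZZ_4,\ \ZZ_5,\ \ZZ_7\}.
\]
The Gorenstein property was studied for the first three of these groups in \cite{bw,RM}.

The negative results of these papers exhibit a lattice point which is not a sum of vertices. Such a point does not decide the Cohen--Macaulay property, which depends on how the missing points lie with respect to the facets \cite{katthan}. No description of the facets of $P_{G,T}$ is available for general $G$. We get around this by constructing a face whose vertices generate a non-saturated lattice, and which is large enough to control every facet through it.

The article is organized as follows. Section~\ref{prel} fixes the notation. In Section~\ref{nonCM} we show that a suitable face produces branches of $X_{G,T}$ which meet only in codimension at least two. We construct such a face for every $G\notin\mathcal G$, treating composite orders in Theorems~\ref{odd} and~\ref{two} and prime orders in Theorem~\ref{prime}. Section~\ref{nonGor} gives a numerical obstruction to the Gorenstein property which does not presuppose normality. Section~\ref{class} deduces the main results:

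\medskip
\noindent\textbf{Theorem.}
If $G\notin\mathcal G$, then for every tree $T$ the normalization map of $X_{G,T}$ is not injective, and $X_{G,T}$ is not the support of any Cohen--Macaulay scheme. In particular, for a trivalent tree $T$,
\[
X_{G,T}\text{ is normal}\iff X_{G,T}\text{ is Cohen--Macaulay}\iff G\in\mathcal G .
\]

\medskip
\noindent\textbf{Theorem.}
For an arbitrary tree $T$, the variety $X_{G,T}$ is Gorenstein if and only if either $T$ is trivalent and $G\in\{\ZZ_2,\ZZ_3,\ZZ_2\times\ZZ_2\}$, or all nodes of $T$ have degree $4$ and $G=\ZZ_2$.

\medskip
The positive halves of both theorems come from \cite{DV,RM}. Our contribution is the negative halves, and their proofs use no computer.

\section{Preliminaries}\label{prel}

We work over $\CC$. References for this section are \cite{ss,mateusz,RM}.

\subsection{The polytope and the variety of a tree}
Orient the edges of $T$. A \textit{flow} is a map $\varphi\colon E(T)\to G$ whose incoming and outgoing sums agree at every node. Let $\eps^e_g$ be the standard basis of $\RR^{E(T)\times G}$, and let $x^e_g$ be the coordinates. The vertices of $P_{G,T}$ are the points $x(\varphi)=\sum_e\eps^e_{\varphi(e)}$, and we identify flows with vertices. Another orientation only permutes the coordinates. If $S$ is the semigroup generated by the vertices, graded so that vertices have degree $1$, then $X_{G,T}=\Proj\CC[S]$.

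For a face $F$, let $L(F)$ be the group generated by its vertices, and let $L(F)_0$ be its part of degree $0$. Faces correspond to torus orbits of the same dimension. Every face is the zero set of a linear form which is non-negative on the polytope.

\subsection{Claw trees}
The polytope of the $n$-claw tree is denoted by $P_{G,n}$. Its flows are the tuples $g=(g_1,\dots,g_n)$ with sum $0$. By \cite[Theorem 1.1]{RM}, an integer vector $x$ belongs to $L(P_{G,n})$ if and only if $\sum_g x^j_g$ is independent of $j$ and $\sum_{j,g}x^j_g\,g=0$ in $G$.

A linear form $f$ is given by functions $f_j\colon G\to\RR$, and its value on a flow is $f(g)=\sum_jf_j(g_j)$. These values are unchanged if we add to the $f_j$ constants with sum zero.

Suppose that two flows of a face have the same sum in the positions $i,j$. \textit{Swapping} their entries in these positions gives two new flows. These lie in the same face, because the sum of the two vertices has not changed.

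\subsection{Passing from claw trees to arbitrary trees}\label{trees}
Let $w$ be a node of degree $n$, and orient the edges away from $w$. Restriction to the edges at $w$ is a linear map $\pi_w\colon P_{G,T}\to P_{G,n}$. We use the following consequence of Sullivant's fiber product description \cite{seth}.

\begin{Theorem}[{\cite[Lemma 3.2]{RM}}]\label{fiber}
Every facet of $P_{G,T}$ has the form $\pi_w^{-1}(F')$, where $w$ is a node and $F'$ is a facet of the claw polytope at $w$.
\end{Theorem}

Continue the $j$-th edge at $w$ to a path ending in a leaf. Given a flow $g$ of the claw, put $g_j$ on the edges of the $j$-th path and $0$ on all remaining edges. This defines a linear section $s$ of $\pi_w$, which identifies $P_{G,n}$ with a face of $P_{G,T}$.

\section{Non-Cohen--Macaulay trees}\label{nonCM}

\subsection{A criterion}
For a face $F$ of $P_{G,n}$, let $F_j$ be the face whose vertices are all flows with the same $j$-th entry as some vertex of $F$.

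\begin{Definition}
Let $F$ be a non-empty face of $P_{G,T}$, and let $z\in L(P_{G,T})_0$. The pair $(F,z)$ is a \textit{pinch} if:
\begin{enumerate}
\item[(P1)] $z\notin L(F)$, but some positive multiple of $z$ lies in $L(F)$;
\item[(P2)] $z\in L(F')$ for every facet $F'\supseteq F$.
\end{enumerate}
A pinch of $P_{G,n}$ is \textit{extendable} if, in addition:
\begin{enumerate}
\item[(P3)] $z\in L(F_j)$ for $1\le j\le n$.
\end{enumerate}
\end{Definition}

A pinch violates the usual criterion for Serre's condition $(S_2)$ in a semigroup ring \cite[Remark 5.3]{katthan}. We get more from Hartshorne's connectedness theorem \cite{hartshorne}: the spectrum of a Noetherian local ring satisfying $(S_2)$ cannot be disconnected by removing a closed subset of codimension at least $2$. Recall that Cohen--Macaulay schemes satisfy $(S_2)$.

\begin{Lemma}\label{criterion}
If $(F,z)$ satisfies {\rm(P1)}, then the normalization map of $X_{G,T}$ is not injective. If $(F,z)$ is a pinch, then no scheme $Y$ of finite type over $\CC$ with $Y_{\rm red}\cong X_{G,T}$ satisfies $(S_2)$.
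\end{Lemma}

\begin{proof}
Let $U\subset X_{G,T}$ be the open set where the coordinates of all vertices of $F$ are non-zero. Then $U=\Spec\CC[M]$, where $M$ is the degree $0$ part of $S+L(F)$. Let $m\ge2$ be the order of $z$ modulo $L(F)$, and put $M'=M+\ZZ z$. The map $\Spec\CC[M']\to U$ is finite and birational.

A linear form defining $F$ is non-negative on $M'$. Its zero set is $L(F)_0$ in $M$, and $L(F)_0+\ZZ z$ in $M'$. So for each $m$-th root of unity $\omega$ there is a point $p_\omega\in\Spec\CC[M']$ at which $t^z=\omega$, $t^a=1$ for $a\in L(F)_0$, and $t^a=0$ for $a\notin L(F)_0+\ZZ z$. These $m$ points have the same image $p\in U$. The normalization of $U$ surjects onto $\Spec\CC[M']$, which proves the first claim.

Now assume (P2). The set $U$ is the union of the orbits of the faces containing $F$. For a facet $F'\supseteq F$, the function $t^z$ is a Laurent monomial in the coordinates of the vertices of $F'$, so it is regular near the orbit of $F'$. Hence $t^z$ is regular outside a closed set $Z\subset U$ of codimension at least $2$.

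Suppose that $Y$ satisfies $(S_2)$. Its open subscheme supported on $U$ is affine, say $\Spec A$. Lift the unit $t^{mz}$ to a unit $u\in A$, and set
\[
Y'=\Spec A[\zeta]/(\zeta^m-u).
\]
This scheme is finite and \'etale over $\Spec A$, so it satisfies $(S_2)$. It has $m$ irreducible components, given generically by $\zeta=\omega^{-1}t^z$. With its reduced structure, each is a copy of $\Spec\CC[M']$. The components are pairwise disjoint over $U\setminus Z$. However, all of them contain the point $(p,\zeta=1)$, which is $p_\omega$ on the component indexed by $\omega$. The local ring of $Y'$ at this point contradicts Hartshorne's theorem.
\end{proof}

\begin{Lemma}\label{extend}
If $P_{G,n}$ has an extendable pinch and $T$ has a node $w$ of degree $n$, then $P_{G,T}$ has a pinch.
\end{Lemma}

\begin{proof}
Let $(F,z)$ be the given pinch. Since $s$ is injective, $(s(F),s(z))$ satisfies (P1). By Theorem~\ref{fiber}, a facet $\Gamma\supseteq s(F)$ equals $\pi_{w'}^{-1}(F')$ for a node $w'$ and a facet $F'$. If $w'=w$, then $F'\supseteq F$ and $\Gamma\supseteq s(F')$, so $s(z)\in L(\Gamma)$ by (P2). Otherwise $w'$ lies in the $j$-th branch at $w$ for some $j$, and $\pi_{w'}(s(g))$ depends only on $g_j$. Then $\Gamma\supseteq s(F_j)$, and (P3) applies.
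\end{proof}

For the rest of the section we fix $n\ge3$ and construct extendable pinches of $P_{G,n}$.

\subsection{Groups of composite order}
Let $H$ be a subgroup of $G$, and write $\bar g$ for the class of $g$ in $G/H$. Given subsets $A_1,A_2,A_3\subset G/H$, a \textit{base triple} is an element of $A_1\times A_2\times A_3$ with sum $0$. We always choose the sets so that every element of $A_i$ is the $i$-th entry of a base triple. Our face is
\begin{equation}\label{face}
F=\operatorname{conv}\{\text{flows }(g_1,g_2,g_3,0,\dots,0)\text{ with }\bar g_i\in A_i\text{ for }i=1,2,3\}.
\end{equation}
It is cut out by the vanishing of coordinates.

\begin{Lemma}\label{cosets}
Let $F'\supseteq F$ be a face, and let $\{i,j,l\}=\{1,2,3\}$.
\begin{enumerate}[(a)]
\item For $\bar g=a\in A_i$ and $h\in H$, the class $d^i_a(h)$ of $\eps^i_{g+h}-\eps^i_g$ modulo $L(F)$ depends only on $i,a,h$, and $|H|\,d^i_a(h)=0$. For a base triple $(a_1,a_2,a_3)$ we have $d^1_{a_1}=d^2_{a_2}=d^3_{a_3}$.
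\item If a flow $g\in F'$ has $\bar g_i\in A_i$ and $\bar g_j\in A_j$, then $d^i_{\bar g_i}\equiv d^j_{\bar g_j}$ modulo $L(F')$.
\item If a flow $g\in F'$ has $-\bar g_i-\bar g_j\in A_l$, then $F'$ contains the flow with entries $g_i$, $g_j$, $-g_i-g_j$ in positions $i,j,l$ and zeros elsewhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take a base triple and arbitrary $g_1\in a_1$, $g_2\in a_2$. The face $F$ contains flows beginning with $(g_1+h,g_2)$ and with $(g_1,g_2+h)$, and their other entries agree. Thus
\[
\eps^1_{g_1+h}-\eps^1_{g_1}\equiv\eps^2_{g_2+h}-\eps^2_{g_2}\pmod{L(F)},
\]
and likewise for the other pairs of positions. This gives the equalities and the independence of $g$. The independence makes $d^i_a$ additive in $h$, so its values are killed by $|H|$.

(b) Replace $g_i,g_j$ by $g_i+h,g_j-h$. The vertex changes by a representative of $d^i_{\bar g_i}(h)-d^j_{\bar g_j}(h)$, which by (a) lies in the linear span of $F$. So the new vertex is in $F'$, and the change is in $L(F')$.

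(c) Swap positions $i,j$ with a flow of $F$ whose $l$-th entry is $-g_i-g_j$.
\end{proof}

By (a), if a linear form $f$ vanishes on $F$, then $f_i$ is constant on each coset in $A_i$.

Call $(A_1,A_2,A_3)$ \textit{split} if its base triples are $(0,0,0)$ together with a non-empty family of triples without zero entries, and this family is connected. Here two triples are joined when they agree in some position. For split sets, Lemma~\ref{cosets}(a) shows that all the maps $d^i_0$ coincide, and that all the maps $d^i_a$ with $a\ne0$ coincide. Call a flow $g$ a \textit{bridge} if $\bar g_i=0$ and $\bar g_j\in A_j\setminus\{0\}$ for some $i,j\le3$.

For $|H|=2$, split sets with two base triples underlie the example in \cite[Proposition 2.1]{RM}. The next lemma says what is needed to control the facets.

\begin{Lemma}\label{bridge}
Let $H\ne0$ and let $(A_1,A_2,A_3)$ be split. Then every $F_j$ contains a bridge. If every facet containing $F$ contains a bridge, then $P_{G,n}$ has an extendable pinch.
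\end{Lemma}

\begin{proof}
For each $j$ there is a bridge with $j$-th entry $0$, and it lies in $F_j$. Choose $0\ne h\in H$ and $g\in G$ with $\bar g\in A_1\setminus\{0\}$, and put
\[
z=(\eps^1_h-\eps^1_0)-(\eps^1_{g+h}-\eps^1_g)\in L(P_{G,n})_0 .
\]
Then $|H|z\in L(F)$ by Lemma~\ref{cosets}(a). In a flow of $F$, either all or none of the first three entries belong to $H$. So the homomorphism
\[
x\longmapsto\sum_{i\le3}\ \sum_{k\in H}x^i_k\,k\in H
\]
vanishes on $L(F)$. It sends $z$ to $h$, which proves (P1). By Lemma~\ref{cosets}(b), we have $z\in L(F')$ for each face $F'$ containing $F$ and a bridge. This gives (P2) and (P3).
\end{proof}

\begin{Theorem}\label{odd}
If $|G|$ is composite and has an odd prime factor, then $P_{G,n}$ has an extendable pinch.
\end{Theorem}

\begin{proof}
Choose $H\ne0$ with $G/H=\ZZ_p$, where $p=2q+1$ is prime, and let $A_1=A_2=A_3=\{0,1,\dots,q\}$. A non-zero base triple has integer sum $p$, so none of its entries is zero. For $1\le a\le q$, all permutations of $(a,q,q+1-a)$ are base triples. Through them every non-zero base triple is connected to the permutations of $(1,q,q)$, which are joined to each other. So the sets are split.

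Let $F'\supseteq F$ be a face without bridges. Take a flow $g\in F'$ and distinct $i,j\le3$ with $\bar g_i=0$. We cannot have $\bar g_j\in\{1,\dots,q\}$, as $g$ would be a bridge. We cannot have $-\bar g_j\in\{1,\dots,q\}$ either, as Lemma~\ref{cosets}(c) would produce a bridge. Hence $\bar g_j=0$. It follows that
\[
\sum_{h\in H}x^1_h=\sum_{h\in H}x^2_h=\sum_{h\in H}x^3_h\qquad\text{on }F'.
\]
These two equations are independent on $P_{G,n}$, as the flows $(0,k,-k,0,\dots)$ and $(k,0,-k,0,\dots)$ with $k\notin H$ show. So $F'$ is not a facet, and Lemma~\ref{bridge} applies.
\end{proof}

\begin{Theorem}\label{two}
If $|G|\ge8$ is a power of $2$, then $P_{G,n}$ has an extendable pinch.
\end{Theorem}

\begin{proof}
Choose $H\neq 0$ of index $4$. For each of the two possible quotients we give split sets. By Lemma~\ref{bridge}, it suffices to rule out a facet $F'\supseteq F$ without bridges. Suppose that one exists, and let $f\ge0$ be a form defining it. Every element $k\in G$ occurs in every position $j$ of some flow of $F'$. Otherwise $F'$ would be the face $x^j_k=0$, which contains $F_j$ and hence a bridge.

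\smallskip
\textit{Case $G/H=\ZZ_4$.} Take $A_1=A_2=\{0,1\}$ and $A_3=\{0,2\}$. The base triples are $(0,0,0)$ and $(1,1,2)$. We say that a flow lies over the triple of classes of its first three entries. Choose $g\in F'$ with $\bar g_3=3$.

If $\bar g_1$ or $\bar g_2$ is in $\{0,1\}$, then Lemma~\ref{cosets}(c) gives a flow of $F'$ over $(0,1,3)$ or $(1,0,3)$, which is a bridge. If $\bar g_1=\bar g_2$, then $-\bar g_1-\bar g_2\in A_3$. Swapping positions $1,2$ with a flow of $F$ then brings us to the previous situation.

By symmetry we may therefore assume that $g$ lies over $(2,3,3)$, so that $g_4+\dots+g_n\in H$. Choose three flows
\[
(g_1,*,*,0,\dots,0),\qquad(*,g_2,*,0,\dots,0),\qquad(*,*,g_3,g_4,\dots,g_n)
\]
over $(2,0,2)$, $(1,3,0)$ and $(0,1,3)$, respectively. They are bridges, so $f$ is positive on them. But $f_i$ is constant on each coset in $A_i$. So the three values add up to $f(g)$ plus the values of $f$ on two flows of $F$, one over each base triple. This sum is $0$, a contradiction.

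\smallskip
\textit{Case $G/H=\ZZ_2\times\ZZ_2=\{0,a_1,a_2,a_3\}$.} Take $A_i=\{0,a_i\}$. The base triples are $(0,0,0)$ and $(a_1,a_2,a_3)$. Normalize $f$ so that $f_j(0)=0$ for all $j$. For $i\le3$, the function $f_i$ vanishes on $H$ and has a constant value $c_i$ on $a_i$, with $c_1+c_2+c_3=0$. After renumbering we may assume $c_2\le0\le c_3$. Since $f$ is positive on bridges,
\begin{equation}\label{bound}
f_i>-c_j\ \text{ on the coset }a_j,\qquad\text{for distinct } i,j\le3 .
\end{equation}

Choose $g\in F'$ with $\bar g_1=a_2$. Put $\sigma=f_2(g_2)+f_3(g_3)$ and $\tau=\sum_{j\ge4}f_j(g_j)$. Complete $(g_4,\dots,g_n)$ to a flow using cosets from $A_1,A_2,A_3$. If $g_4+\dots+g_n\in H$, this gives $\tau\ge0$. If $g_4+\dots+g_n\in a_j$, there are two choices of cosets, and they give $\tau\pm c_j\ge0$. In particular, $\tau\ge0$ always.

We claim that $\sigma+\tau\ge c_2$. There are four possibilities.
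\begin{itemize}
\item If $\bar g_2+\bar g_3=0$, the flow $(-g_2-g_3,g_2,g_3,0,\dots)$ gives $\sigma\ge0\ge c_2$.
\item If $\bar g_2+\bar g_3=a_1$, the same flow gives $\sigma\ge-c_1=c_2+c_3\ge c_2$.
\item If $\bar g_2+\bar g_3=a_2$, then $(\bar g_2,\bar g_3)$ is $(a_2,0)$, $(0,a_2)$, $(a_1,a_3)$ or $(a_3,a_1)$. By \eqref{bound}, $\sigma$ is at least $c_2$, $-c_2$, $c_2+2c_3$ or $c_2$, respectively.
\item If $\bar g_2+\bar g_3=a_3$, then $\tau\ge|c_1|$, and $(\bar g_2,\bar g_3)$ is $(a_3,0)$, $(0,a_3)$, $(a_1,a_2)$ or $(a_2,a_1)$. By \eqref{bound}, $\sigma$ is at least $c_2+c_1$, $c_3$, $c_3$ or $c_2-c_1$, respectively.
\end{itemize}
This proves the claim. As $f_1(g_1)>-c_2$ by \eqref{bound}, we get $f(g)>0$, a contradiction.
\end{proof}

\subsection{Groups of prime order}
Now let $G=\ZZ_p$ and $H=0$, and keep the face \eqref{face}. Condition (i) below is the parity obstruction of Dinu and Vodi\v{c}ka \cite[Lemma 3.3]{DV}. The other two conditions determine the facets through $F$.

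\begin{Lemma}\label{rigid}
Let $A_1,A_2,A_3\subset\ZZ_p$ have at least two elements each, and let $t_i\in A_i$. Suppose that:
\begin{enumerate}[(i)]
\item every base triple agrees with $(t_1,t_2,t_3)$ in an even number of positions;
\item $A_i+A_j=\ZZ_p$ for $i\ne j$;
\item any functions $f_i\colon A_i\to\RR$ which add up to $0$ on all base triples are constant.
\end{enumerate}
Then $P_{\ZZ_p,n}$ has an extendable pinch.
\end{Lemma}

\begin{proof}
Choose $a\in A_1\setminus\{t_1\}$ and put $z=p(\eps^1_{t_1}-\eps^1_a)\in L(P_{\ZZ_p,n})_0$. By (iii), every linear form vanishing on $F$ vanishes on $z$, so a multiple of $z$ lies in $L(F)$. By (i), the form $x^1_{t_1}+x^2_{t_2}+x^3_{t_3}$ is even on $L(F)$. It is odd on $z$, so (P1) holds.

For (P3), note first that
\[
z=\sum_{b\in\ZZ_p}\bigl(x(t_1,b,-t_1-b,0,\dots)-x(a,b,-a-b,0,\dots)\bigr).
\]
This settles $j=1$ and $j\ge4$. For $j=2$, choose distinct $b,b+e\in A_2$. For every $g\in\ZZ_p$ we have $\eps^1_{g+e}-\eps^1_g\equiv\eps^2_{b+e}-\eps^2_b$ modulo $L(F_2)$. Summing over $g$ shows that this common class is killed by $p$. The class of $\eps^1_{t_1}-\eps^1_a$ is a multiple of it, so $z\in L(F_2)$. The case $j=3$ is the same.

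Let $f\ge0$ define a facet $F'\supseteq F$, and set $A_j=\{0\}$ for $j\ge4$. By (iii), we may normalize $f$ so that $f_j=0$ on $A_j$ for all $j$. By (ii), any element $g$ in any position $j$ extends to a flow whose other entries lie in the sets $A_i$. Therefore $f_j(g)\ge0$ for all $j,g$. So $F'$ is defined by the vanishing of coordinates, and being a facet, it is defined by a single equation $x^j_g=0$. Then $F'\supseteq F_j$, and (P2) follows from (P3).
\end{proof}

\begin{Theorem}\label{prime}
If $p\ge11$ is prime, then $P_{\ZZ_p,n}$ has an extendable pinch.
\end{Theorem}

\begin{proof}
We verify the conditions of Lemma~\ref{rigid}.

\smallskip
\textit{Case $p=2q+1\ge13$.} Put
\[
B=\{-2,-1,1,2\}\cup\{4,5,\dots,q\},\qquad A_1=B\cup\{q+1\},\qquad A_2=A_3=B,
\]
and $t_1=t_2=t_3=-1$. Since $|B|=q+1>p/2$, condition (ii) holds. If a base triple had exactly one entry $-1$, the other two would have an integer sum in $[-4,p]$ congruent to $1$. They would then be $-2$ and $3$, and $3$ is absent. Also $(-1,-1,-1)$ is not a base triple. This proves (i).

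For (iii), let $I=\{1\}\cup\bigl(\{4,\dots,q-1\}\setminus\{q-2\}\bigr)$. All permutations of
\begin{gather}
(a,\,q,\,q+1-a),\qquad(a+1,\,q-1,\,q+1-a)\qquad(a\in I),\label{t1}\\
(4,q-2,q-1),\qquad(-2,1,1),\qquad(-2,-2,4),\qquad(-1,-1,2)\label{t2}
\end{gather}
are base triples. Comparing permutations shows that $f_i-f_j$ takes one value on the three entries of each of them. These triples connect all elements of $B$. After adding constants with sum zero, we may thus assume that $f_1=f_2=f_3=f$ on $B$.

Put $\delta=f(q)-f(q-1)$. By \eqref{t1}, $f(a+1)-f(a)=\delta$ for $a\in I$. The base triples $(q+1,1,q-1)$ and $(q+1,2,q-2)$ give $f(q-1)-f(q-2)=f(2)-f(1)=\delta$. So there is a constant $\gamma$ with $f(a)=\delta a+\gamma$ for $4\le a\le q$.

The first triple in \eqref{t2} gives $p\delta+3\gamma=0$. Then $(1,q,q)$ gives $f(1)=-2f(q)=\delta+\gamma$. The next two triples give $f(4)=-2f(-2)=4f(1)$, so $\gamma=0$ and $\delta=0$. It follows that $f$ vanishes on $B$, and that $f_1(q+1)=0$.

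\smallskip
\textit{Case $p=11$.} We take the supports of the point found in \cite[Remark 3.7]{DV}:
\[
A_1=\{0,1,2,4,5,10\},\qquad A_2=\{1,3,5,6,8\},\qquad A_3=\{0,2,5,6,8,10\},
\]
with $(t_1,t_2,t_3)=(2,3,8)$. Condition (ii) holds because $|A_1|+|A_3|>11$ and $A_1+\{1,3,5\}=A_3+\{1,3,5\}=\ZZ_{11}$. The base triples are $(2,3,6)$, $(2,1,8)$, $(0,3,8)$ and the following twelve:
\[
\begin{array}{llll}
(0,6,5),&(5,6,0),&(10,6,6);&\\
(0,1,10),&(4,1,6),&(5,1,5),&(10,1,0);\\
(0,5,6),&(1,5,5),&(4,5,2);&\\
(1,8,2),&(4,8,10).&&
\end{array}
\]
So (i) holds. For (iii), normalize $f_1(0)=f_3(0)=0$ and put $u=f_3(5)$. The first two rows give $f_1(5)=u$, $f_1(10)=f_3(10)=2u$, $f_3(6)=-u$ and $f_1(4)=3u$. The third gives $f_1(1)=-2u$ and $f_3(2)=-4u$. The fourth gives $-6u=5u$, so $u=0$. Hence $f_i$ vanishes on $A_i\setminus\{t_i\}$. By the three remaining triples, the values $f_i(t_i)$ have pairwise sums zero, so they vanish as well.
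\end{proof}

\section{Non-Gorenstein trees}\label{nonGor}

In \cite[Theorem 4.1]{RM}, the Gorenstein property is tested on three families of normal claw polytopes by computing lattice distances to the facets. We use the same idea on a single affine chart. In place of normality, we only need a few facets along which the variety is smooth.

Fix a node $w$ of degree $n$ and a surjection $\chi\colon G\to\ZZ_m$ with $m\ge2$. Let $\langle a\rangle\in\{0,\dots,m-1\}$ be the representative of $a\in\ZZ_m$. For non-negative integers $c_1,\dots,c_n$ with sum $m-1$, put
\[
\ell_c(x)=\frac1m\Bigl(\sum_{j=1}^n\sum_{g\in G}\langle\chi(g)+c_j\rangle\,x^j_g-(m-1)\deg x\Bigr),
\]
where $j$ runs over the edges at $w$. This form takes non-negative integer values on flows, and it vanishes on the zero flow. The inequality $\ell_c\ge0$ is a version of Gomory's fractional cut. For $G=\ZZ_3$ it appears in \cite[Theorem 2.2]{RM}.

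\begin{Lemma}\label{smooth}
Let $\Gamma$ be the face $\ell_c=0$ of $P_{G,T}$. Then $L(\Gamma)=L(P_{G,T})\cap\ker\ell_c$, and $\ell_c=1$ at some vertex. Hence $\Gamma$ is a facet and $X_{G,T}$ is smooth along its orbit.
\end{Lemma}

\begin{proof}
First let $T$ be the claw tree. Choose $b,o_j\in G$ with $\chi(b)=1$ and $\chi(o_j)=-c_j$. An entry in position $j$ is uniquely of the form $o_j+ab+h$ with $0\le a<m$ and $h\in\ker\chi$. A flow on which $\ell_c=r$ satisfies
\[
\sum_j a_j=m-1+rm,\qquad \sum_j h_j=h_0-rmb,
\]
for a fixed $h_0\in\ker\chi$. The value $r=1$ occurs with $(a_j)=(m-1,m-1,1,0,\dots,0)$.

Let $\eta_j(a,h)$ be the class of $\eps^j_{o_j+ab+h}-\eps^j_{o_j}$ modulo $L(\Gamma)$. Since $n\ge3$, two entries in positions $i\ne j$ with $a+a'\le m-1$ extend to a vertex of $\Gamma$. The extension can be chosen to depend only on $a+a'$ and $h+h'$. Thus
\[
\eta_i(a,h)+\eta_j(a',h')=\eta_i(a+a',h+h').
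\]
So all $\eta_j$ are equal to one function $\eta$, we have $\eta(a,h)=a\,\eta(1,0)+\eta(0,h)$, and $\eta(0,h)$ is additive in $h$. The class of a flow with $\ell_c=r$ is therefore $r$ times the fixed class $m\,\eta(1,0)-\eta(0,mb)$. This proves the statement about lattices for the claw.

For a general tree, write $\Gamma=\pi_w^{-1}(F')$. Let $K$ be generated by the differences of two flows which agree on the edges at $w$ and differ in just one branch. Then $L(P_{G,T})=s(L(P_{G,n}))+K$. Every element of $G$ occurs in every position of some flow of $F'$. So each generator of $K$ is also a difference of two flows of $\Gamma$, and
\[
L(P_{G,T})\cap\ker\ell_c=s(L(F'))+K\subseteq L(\Gamma).
\]
The reverse inclusion is clear. Finally, the chart of $\Gamma$ has semigroup $L(\Gamma)_0\oplus\mathbb N$, so it is smooth.
\end{proof}

\begin{Theorem}\label{obstruction}
If $X_{G,T}$ is Gorenstein, then there is an integer vector $u=(u^e_g)$ such that
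\[
\sum_{\chi(g)=a}u^e_g=\frac{2}{(n-2)(m-1)}
\]
for every edge $e$ at a node of degree $n$, every surjection $\chi\colon G\to\ZZ_m$ with $m\ge2$, and every non-zero $a\in\ZZ_m$.
\end{Theorem}

\begin{proof}
The chart of the zero flow is the spectrum of a positively graded ring. Its canonical module is graded and invertible, hence free. A generator gives a nowhere vanishing top form on the smooth locus. On the torus, this form is a constant times $t^u$ times the invariant form, for some $u\in L(P_{G,T})_0$. By Lemma~\ref{smooth}, its order along the divisor of $\ell_c$ is $\ell_c(u)-1$. Hence $\ell_c(u)=1$ for all $w$, $\chi$ and $c$.

Fix $w$ and $\chi$, and put $y^j_a=\sum_{\chi(g)=a}u^j_g$, so that $\sum_ay^j_a=0$. Take non-negative integers $c_1,\dots,c_n$ with sum $m-2$. Comparing the forms obtained by increasing $c_i$ and by increasing $c_j$ by one, we find
\[
y^i_{m-1-c_i}=y^j_{m-1-c_j}.
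\]
As $n\ge3$, we may take $c_j=0$ and any $c_i\le m-2$. So all $y^j_a$ with $a\ne0$ have a common value $\kappa$, and $y^j_0=-(m-1)\kappa$. Now, for $c$ with sum $m-1$,
\[
1=\ell_c(u)=\frac1m\sum_{j=1}^n\Bigl(\kappa\binom m2-m\kappa c_j\Bigr)=\frac{\kappa(n-2)(m-1)}2 .\qedhere
\]
\end{proof}

\section{Classification}\label{class}

We now combine the constructions above with the known positive results.

\begin{Theorem}\label{main}
Let $G$ be a nontrivial finite abelian group. For a trivalent tree $T$, the following are equivalent:
\begin{enumerate}
\item $G\in\{\ZZ_2,\ZZ_3,\ZZ_2\times\ZZ_2,\ZZ_4,\ZZ_5,\ZZ_7\}$;
\item $X_{G,T}$ is projectively normal;
\item $X_{G,T}$ is normal;
\item the normalization map of $X_{G,T}$ is bijective;
\item the homogeneous coordinate ring of $X_{G,T}$ is Cohen--Macaulay;
\item $X_{G,T}$ is Cohen--Macaulay;
\item $X_{G,T}\cong Y_{\rm red}$ for a scheme $Y$ of finite type over $\CC$ satisfying $(S_2)$.
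\end{enumerate}
For an arbitrary tree, each of {\rm(2)--(7)} implies {\rm(1)}.
\end{Theorem}

\begin{proof}
For trivalent trees, (1)$\Rightarrow$(2) is \cite[Corollary 5.3]{DV}, which for $\ZZ_4$, $\ZZ_5$ and $\ZZ_7$ rests on computer calculations. The remaining implications hold for every tree.

Normal affine semigroup rings are Cohen--Macaulay by Hochster's theorem \cite{hochster}, so (2)$\Rightarrow$(5). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) and (5)$\Rightarrow$(6)$\Rightarrow$(7) are standard.

Suppose that $G\notin\mathcal G$. Then $|G|$ is a composite number with an odd prime factor, a power of $2$ which is at least $8$, or a prime which is at least $11$. By Theorems~\ref{odd}, \ref{two} and~\ref{prime}, the polytope $P_{G,n}$ has an extendable pinch for every $n\ge3$. By Lemma~\ref{extend}, $P_{G,T}$ has a pinch. By Lemma~\ref{criterion}, both (4) and (7) fail.
\end{proof}

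On its dense torus orbit, $X_{G,T}$ is a complete intersection \cite{cfm}. Since complete intersections are Cohen--Macaulay, the failure of (7) shows that this cannot extend to the whole variety, even as a set.

\begin{Corollary}
If $G\notin\mathcal G$, then for every tree $T$ the variety $X_{G,T}$ is not a set-theoretic complete intersection in any projective embedding.
\end{Corollary}

For the Gorenstein property we obtain the answer for all trees.

\begin{Theorem}\label{gor}
Let $G$ be a nontrivial finite abelian group and let $T$ be any tree. The following are equivalent:
\begin{enumerate}
\item either $T$ is trivalent and $G\in\{\ZZ_2,\ZZ_3,\ZZ_2\times\ZZ_2\}$, or all nodes of $T$ have degree $4$ and $G=\ZZ_2$;
\item the homogeneous coordinate ring of $X_{G,T}$ is Gorenstein;
\item $X_{G,T}$ is Gorenstein.
\end{enumerate}
\end{Theorem}

\begin{proof}
The four claw polytopes occurring in (1) are Gorenstein, and their distinguished interior points have all coordinates equal \cite[Theorem 4.1]{RM}. A fiber product over a simplex of two Gorenstein polytopes of the same index, whose distinguished points have the same image, is Gorenstein of that index, and its distinguished point projects to theirs \cite[Theorem 3.3]{RM}. This gives (1)$\Rightarrow$(2) by induction, and (2)$\Rightarrow$(3) is standard.

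Assume (3). Then $G\in\mathcal G$ by Theorem~\ref{main}. Take the integer vector $u$ of Theorem~\ref{obstruction}, and let $e$ be an edge at a node of degree $n$.

If $G=\ZZ_m$, then $u^e_1=2/((n-2)(m-1))$. This excludes $m\ge4$, and it forces $n=3$ if $m=3$. If $m=2$, it forces $n\in\{3,4\}$. Moreover, $u^e_1$ determines $n$, so adjacent nodes have the same degree.

If $G=\ZZ_2\times\ZZ_2$, then any two of the three numbers $u^e_g$ with $g\ne0$ have sum $2/(n-2)$. Each of them equals $1/(n-2)$, so $n=3$.
\end{proof}

\begin{Remark}
Dinu and Vodi\v{c}ka conjecture that the implication (1)$\Rightarrow$(2) of Theorem~\ref{main} holds for every tree \cite[Conjecture 5.5]{DV}. We do not prove this conjecture. By \cite{martinko,RM}, it concerns only $\ZZ_4$, $\ZZ_5$ and $\ZZ_7$. For all other groups, the seven conditions of Theorem~\ref{main} are therefore equivalent on every tree.
\end{Remark}

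\end{document}
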